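\documentclass[11pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\numberwithin{equation}{section}

\newcommand{\Spec}{{\rm Spec}\,}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Tot}{{\rm Tot}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\fW}{{\mathfrak W}}
\newcommand{\fY}{{\mathfrak Y}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\title[Singularities of large index]{Log canonical singularities and Calabi--Yau varieties of large index in positive characteristic}
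\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From an automorphism of a smooth projective variety with trivial canonical bundle we construct an isolated log canonical singularity, whose index is the order of the action on the volume form (Theorem~\ref{thm:main}). In every characteristic $p>0$, this gives a normal fourfold singularity with minimal log discrepancy $0$ and index $p+1$, and a projective simple normal crossing Calabi--Yau threefold of index $p+1$. For $p\ge 5$ the index $p^{10}+1$ occurs as well (Theorem~\ref{thm:indices}). Hence neither Shokurov's index conjecture nor the index conjecture for semi-log canonical Calabi--Yau varieties holds with a bound independent of the characteristic, even if finitely many characteristics are left out (Corollary~\ref{cor:answer}).
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

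Let $(X,x)$ be a log canonical singularity of dimension $d$ over an algebraically closed field $k$, with minimal log discrepancy $0$ at the closed point $x$. Its index is the least $r\ge 1$ for which $rK_X$ is Cartier at $x$. The index conjecture of Shokurov (see \cite{Fuj01}, \cite{Kaw15}) predicts that $r$ is bounded in terms of $d$ alone. Its global counterpart predicts that the order of the canonical class of a projective semi-log canonical Calabi--Yau variety is bounded in terms of the dimension (see \cite{JL21}, \cite{ETW22}). Adjunction to an exceptional divisor links the local statement in dimension $d$ to the global one in dimension $d-1$. Both conjectures were formulated over the complex numbers. In this article we decide whether they can hold with one bound for all characteristics, or at least for all large ones.

\medskip

The precise results are Theorem~\ref{thm:main}, Theorem~\ref{thm:indices} and Corollary~\ref{cor:answer}. We describe them here in the shorter form of Theorems~\ref{IntroLocal}--\ref{IntroGeneral}.

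\medskip

In characteristic $0$, the index of a threefold singularity as above is at most $66$, by Ishii \cite{Ish00} and Fujino \cite{Fuj01}. The index of a semi-log canonical Calabi--Yau threefold is bounded by Jiang and Liu \cite{JL21}; see also \cite{Xu20}. For surfaces, the known bounds do not depend on the characteristic. A smooth projective surface with numerically trivial canonical class has $12K\sim 0$ by the Bombieri--Mumford classification, and there is a uniform bound for klt surfaces \cite{Kwk22}. Likewise, stable surfaces of given volume are bounded independently of the ground field \cite{HK19}.

We show that this uniformity ends in higher dimension. Let $k$ be of characteristic $p>0$.

\begin{theorem}\label{IntroLocal}
There is an isolated normal log canonical fourfold singularity over $k$ with minimal log discrepancy $0$ and index $p+1$. If $p\ge 5$, there is also one of index $p^{10}+1$.
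\end{theorem}

\begin{theorem}\label{IntroGlobal}
There is a projective simple normal crossing threefold over $k$, with two components, whose dualizing sheaf is torsion of order $p+1$. If $p\ge 5$, the order $p^{10}+1$ occurs as well.
\end{theorem}

So the bound of Jiang and Liu fails in \emph{every} sufficiently large characteristic. The indices are prime to $p$, and the singularities have a resolution whose exceptional divisor consists of two smooth components. The dependence on $p$ becomes stronger as the dimension grows:

\begin{theorem}\label{IntroGrowth}
For every $d\ge 4$, there is an isolated normal log canonical singularity of dimension $d$ over $k$ with minimal log discrepancy $0$ and index larger than $p^{d-3}/(d-2)$.
\end{theorem}

The three theorems come from one construction, which works in any characteristic.

\begin{theorem}\label{IntroGeneral}
Let $S$ be a smooth projective variety of dimension $n\ge 1$ with a nowhere vanishing $n$-form. Let $f$ be an automorphism of $S$ which multiplies this form by a primitive $r$-th root of unity. Then there is an isolated normal log canonical singularity of dimension $n+2$ with minimal log discrepancy $0$ and index $r$.
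\end{theorem}

The usual examples of a given index are quotients of cones over $S$, and for these $f$ has to preserve a polarization. The point of Theorem~\ref{IntroGeneral} is that it asks nothing of the kind. Jang \cite{Jan16}, \cite{Jan19} discovered that $r$ can be $p+1$, and even $p^{10}+1$, on a supersingular K3 surface, and he observed that such automorphisms do not lift to characteristic $0$ when $p$ is large. They then preserve no polarization (Remark~\ref{rmk:nopolarization}). We use Jang's theorem only for the values $p^\sigma+1$ with $\sigma\geq 2$. For the rest we give examples on abelian varieties in Section~\ref{sec:multipliers}.

\medskip

The exceptional divisor of our singularity is a cycle of two conic bundles over $S$, closed up by means of $f$. The model for it is the resolution of a cusp by a cycle of rational curves \cite{Hir73}. The strategy of prescribing a normal crossing variety first and producing a singularity from it afterwards is taken from Koll\'ar \cite{Kol11}. Gluing along a K3 automorphism of infinite order was used by Hashimoto and Sano \cite{HS23} to obtain non-K\"ahler Calabi--Yau threefolds. Here we need the glued variety to be projective, and moreover to be a divisor with ample conormal bundle in a smooth ambient space. This is achieved in Section~\ref{sec:torus}. We contract the divisor in Section~\ref{sec:contraction} and compute the index in Section~\ref{sec:index}.

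Our results concern the dependence on the characteristic. They leave open both conjectures in a fixed characteristic, and they say nothing about klt singularities or normal Calabi--Yau varieties.

\section{Indices and multipliers: notations and statement of the problem}\label{sec:notations}

Throughout, $k$ is an algebraically closed field. We follow \cite{Kol13} for the terminology on singularities.

\subsection{Singularities}\label{ss:sing}
A {\it singularity} $(X,x)$ is a closed point $x$ on a normal variety $X$ over $k$. It is {\it isolated} if $X\setminus\{x\}$ is smooth near $x$. We call it {\it strictly log canonical} if $X$ is log canonical near $x$ and some divisor with center $x$ has log discrepancy $0$. Its {\it index} is the least $r\ge 1$ such that $rK_X$ is Cartier at $x$.

We shall use the following criterion. Assume that $K_X$ is $\Q$-Cartier, that $\pi:Y\to X$ is proper and birational with $Y$ smooth, and that $V=\pi^{-1}(x)_{\rm red}$ is a simple normal crossing divisor with
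$$K_Y+V=\pi^*K_X .$$
Then $(X,x)$ is strictly log canonical. Indeed the pair $(Y,V)$ is log canonical (\cite[Section~2.1]{Kol13}), and the components of $V$ have log discrepancy $0$.

\subsection{Calabi--Yau varieties}\label{ss:CY}
An {\it snc Calabi--Yau variety} is a connected projective $k$-scheme $V$ with simple normal crossings whose dualizing sheaf $\omega_V$ is torsion in ${\rm Pic}(V)$. Its {\it index} is the order of $\omega_V$. Such a variety is in particular semi-log canonical.

\subsection{Multipliers}\label{ss:mult}
Let $S$ be a smooth projective variety of dimension $n$ with a nowhere vanishing $n$-form $\omega$. The {\it multiplier} of $f\in\Aut(S)$ is the scalar $\lambda(f)\in k^\times$ given by
$$f^*\omega=\lambda(f)\,\omega .$$
This defines a character of $\Aut(S)$. If $f$ has a fixed point, then $\lambda(f)$ is the determinant of $f$ on the tangent, or cotangent, space at that point.

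\subsection{The problem}
The following is the weakest form of independence of the characteristic that one could ask for.

\begin{problem}\label{problem}
Fix a dimension. Are there constants $N$ and $p_0$ such that, over all algebraically closed fields of characteristic $p\ge p_0$,
\begin{itemize}
\item[(L)] every isolated strictly log canonical singularity of that dimension has index at most $N$;
\item[(G)] every snc Calabi--Yau variety of that dimension has index at most $N$?
\end{itemize}
\end{problem}

\section{Multipliers of large order on supersingular varieties}\label{sec:multipliers}

In this section $k$ has characteristic $p>0$, and $E$ is a supersingular elliptic curve over $k$.

\begin{proposition}\label{prop:surface}
The abelian surface $E\times E$ has an automorphism whose multiplier has order $p+1$.
\end{proposition}

\begin{proof}
The ring $\Lambda={\rm End}(E)$ is a maximal order in the quaternion algebra $B$ over $\Q$ ramified at $p$ and $\infty$. So $\Lambda_p=\Lambda\otimes\Z_p$ contains a copy of the Witt ring $W(\F_{p^2})$. The action on the tangent line of $E$ is a ring homomorphism
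$$\chi:\Lambda/p\Lambda=\Lambda_p/p\Lambda_p\longrightarrow k ,$$
which embeds the subfield $\F_{p^2}=W(\F_{p^2})/(p)$ into $k$. Let $\zeta\in W(\F_{p^2})$ be a primitive $(p+1)$-th root of unity. Then $\chi(\zeta)$ has order $p+1$, and $\zeta$ has reduced norm $\zeta\cdot\zeta^p=1$.

The elements of reduced norm $1$ in $M_2(B)$ are the rational points of a simply connected form of ${\rm SL}_4$, whose group of real points is not compact. By strong approximation (\cite[Thm.~7.12]{PR94}), there is $f\in M_2(\Lambda)$ of reduced norm $1$ which is congruent modulo $p$ to the diagonal matrix with entries $\zeta$ and $1$. An element of reduced norm $1$ in an order is a unit, so $f$ is an automorphism of $E\times E$. Its determinant on the tangent space at the origin is $\chi(\zeta)$.
\end{proof}

In higher dimension we divide $E^n$ by an infinitesimal subgroup, as in the examples of Moret-Bailly \cite{MB81}. For $n\ge 2$ set
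\begin{equation}\label{eq:rn}
r_n(p)=\frac{p^n-1}{(p-1)\gcd(n,p-1)}\;>\;\frac{p^{n-1}}{n}.
\end{equation}

\begin{proposition}\label{prop:abelian}
For every $n\ge 2$, there is an abelian variety of dimension $n$ over $k$ with an automorphism whose multiplier has order $r_n(p)$.
\end{proposition}

\begin{proof}
Let $a\in\F_{p^n}\subset k$ generate the group of elements of norm $1$ over $\F_p$. Its order is $N=(p^n-1)/(p-1)$. Multiplication by $a$ on $\F_{p^n}\simeq\F_p^n$ is an element of ${\rm SL}_n(\F_p)$, which we lift to $g\in{\rm SL}_n(\Z)$. Then $g$ is an automorphism of $E^n$. On the tangent space at the origin it has determinant $1$, and it has an eigenline $\ell$ with eigenvalue $a$.

The Frobenius kernel of $E^n$ is $\alpha_p^n$. Hence $\ell$ is the tangent line of a unique subgroup scheme $H\simeq\alpha_p$ of $E^n$. By uniqueness $g(H)=H$, so $g$ induces an automorphism $f$ of $S=E^n/H$. We claim that
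\begin{equation}\label{eq:multiplier}
\lambda(f)=a^{p-1}.
\end{equation}

Let $\fm$ be the maximal ideal of the local ring of $E^n$ at the origin, and let $J\subset\fm$ be the ideal of $H$. In suitable regular parameters, $J=(z_1^p,z_2,\ldots,z_n)$. As $E^n\to S$ is flat with fiber $H$ over the origin, the cotangent space of $S$ at the origin is $J/\fm J$, compatibly with $f^*$ and $g^*$. Consider the natural map $J/\fm J\to\fm/\fm^2$. Its image is the annihilator of $\ell$, on which $g^*$ has determinant $a^{-1}$. Its kernel is the line spanned by $z_1^p$. Write $g^*z_1=az_1+h$ with $h\in J+\fm^2$. Since $\fm^p\subset J$, we have
$$h^p\in J^p+\fm^{2p}\subset\fm J .$$
So $g^*$ acts on the kernel by $a^p$. This proves \eqref{eq:multiplier}.

Finally $N\equiv n$ modulo $p-1$, so the order of $a^{p-1}$ is $N/\gcd(n,p-1)=r_n(p)$.
\end{proof}

For K3 surfaces, the image of $\lambda$ was determined by Jang. We need the following part of his result.

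\begin{theorem}[Jang \cite{Jan19}]\label{thm:jang}
Let $p\ge 5$ and $1\le\sigma\le 10$. There is a supersingular K3 surface $S$ over $k$, of Artin invariant $\sigma$, such that the image of $\lambda:\Aut(S)\to k^\times$ is cyclic of order $p^\sigma+1$.
\end{theorem}

\begin{remark}\label{rmk:nopolarization}
Let $S$ be a K3 surface or an abelian variety, of dimension $n$, and let $\lambda(f)$ have order $r$. The line $k\omega$ lies in $H^n_{\rm dR}(S)$, which is the reduction modulo $p$ of the torsion free module $H^n_{\rm cris}(S)$. So $\lambda(f)$ is a root modulo $p$ of the characteristic polynomial of $f^*$, an integral polynomial of degree $b_n(S)$. If $f$ preserves an ample class, this is a product of cyclotomic polynomials, and then $\varphi(r)\le b_n(S)$, where $\varphi$ is Euler's function.

Thus, for large $p$, the automorphisms of this section preserve no ample class. In particular, the scheme obtained from $S\times\P^1$ by gluing $S\times\{0\}$ to $S\times\{\infty\}$ through $f$ is not projective.
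\end{remark}

\section{A formal mapping torus with ample conormal bundle}\label{sec:torus}

In this section the characteristic of $k$ is arbitrary. We fix a smooth projective variety $S$ of dimension $n\ge 1$, a nowhere vanishing $n$-form $\omega$ on it, and $f\in\Aut(S)$. We write $\lambda=\lambda(f)$.

For a vector bundle $F$ on $S$, we denote by $\Tot(F)$ the total space whose sections are those of $F$. A line bundle on $S$ and its pull-backs are denoted by the same letter. The index $j$ runs through $\Z/2=\{1,2\}$, and we set
$$f_1=f,\qquad f_2={\rm id}_S .$$

\subsection{Line bundles}
Let $G$ be an ample line bundle on $S$. For an integer $e\ge 2$, put
$$P_j=G^{e}\otimes (f_{j-1})_*G^{-1},\qquad Q_j=G^{e}\otimes f_j^*G^{-1},\qquad M=G^{e^2-1}.$$
These bundles are chosen so that
\begin{equation}\label{eq:matching}
M\otimes Q_j^{-e}\simeq f_j^*P_{j+1},\qquad f_j^*(M\otimes P_{j+1}^{-e})\simeq Q_j .
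\end{equation}
Indeed, both sides of the first formula are $G^{-1}\otimes f_j^*G^{e}$, and both sides of the second are $G^{e}\otimes f_j^*G^{-1}$. We fix such isomorphisms.

We take $e$ so large that $P_1\otimes Q_1$ and $P_2\otimes Q_2$ are very ample. By Bertini's theorem, there are sections $c_j\in H^0(S,P_j\otimes Q_j)$ with smooth zero divisors.

\subsection{Two conic bundles}\label{ss:conic}
Let $\P_j\to S$ be the bundle of lines in $P_j\oplus Q_j\oplus\sO_S$. Its homogeneous coordinates $x,y,z$ are sections of $\sO(1)\otimes P_j$, $\sO(1)\otimes Q_j$ and $\sO(1)$. Define
$$V_j=\{xy=c_jz^2\}\subset\P_j .$$
It is covered by three charts:
\begin{itemize}
\item[(i)] $\{z\neq 0\}$ is the hypersurface $xy=c_j$ in $\Tot(P_j\oplus Q_j)$, which is smooth because the zero divisor of $c_j$ is smooth;
\item[(ii)] $\{y\neq 0\}$ is $\Tot(Q_j^{-1})$, with fiber coordinate $z/y$;
\item[(iii)] $\{x\neq 0\}$ is $\Tot(P_j^{-1})$, with fiber coordinate $z/x$.
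\end{itemize}
So $V_j$ is a smooth projective variety of dimension $n+1$. The intersection of the charts (ii) and (iii) is contained in the chart (i). Let $S_j^+$ and $S_j^-$ be the zero sections of (ii) and (iii). They are disjoint, and the divisor of $z$ on $V_j$ is $S_j^++S_j^-$.

The line bundle $A_j=\sO(1)\otimes G^{e+1}$ is ample on $\P_j$. Indeed it is the tautological quotient line bundle of
$$(P_j^{-1}\oplus Q_j^{-1}\oplus\sO_S)\otimes G^{e+1}=\big(G\otimes (f_{j-1})_*G\big)\oplus\big(G\otimes f_j^*G\big)\oplus G^{e+1},$$
which is a direct sum of ample line bundles.

\subsection{Gluing}\label{ss:gluing}
Consider the smooth varieties of dimension $n+2$
\begin{align*}
W_j&=\{xy=c_j\}\subset\Tot(P_j\oplus Q_j\oplus M^{-1}), &&\text{with fiber coordinates } (x,y,t),\\
U_j&=\Tot(Q_j^{-1}\oplus f_j^*P_{j+1}^{-1}), &&\text{with fiber coordinates } (u,v).
\end{align*}
Let $s$ denote a point of $S$. By \eqref{eq:matching}, the formulas
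\begin{align*}
\phi_j(s;x,y,t)&=\big(s;\ u=y^{-1},\ v=ty^{e}\big),\\
\psi_j(s;x,y,t)&=\big(f_j^{-1}(s);\ u=tx^{e},\ v=x^{-1}\big)
\end{align*}
define isomorphisms
\begin{align*}
\phi_j&: W_j\cap\{y\neq0\}\longrightarrow U_j\cap\{u\neq 0\},\\
\psi_j&: W_{j+1}\cap\{x\neq0\}\longrightarrow U_j\cap\{v\neq 0\}.
\end{align*}
Both carry the divisor $\{t=0\}$ to the divisor $\{uv=0\}$.

Let $\fW_j$ and $\fU_j$ be the formal completions of $W_j$ along $\{t=0\}$ and of $U_j$ along $\{uv=0\}$. In $\fU_j$, the open subsets $\{u\neq 0\}$ and $\{v\neq 0\}$ are disjoint. Therefore $\phi_j^{-1}$ and $\psi_j^{-1}$ together give an open immersion of their union into $\fW_1\sqcup\fW_2$. Along these open immersions we attach first $\fU_1$ and then $\fU_2$ to $\fW_1\sqcup\fW_2$. Each step glues two formal schemes along a common open subset, so there is no cocycle condition to check.

We denote the resulting noetherian formal scheme by $\fY$. The equations $t=0$ and $uv=0$ define an invertible ideal of definition $\sI\subset\sO_\fY$. Let $V$ be the closed subscheme defined by $\sI$.

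\begin{lemma}\label{lem:ample}
The scheme $V$ is the simple normal crossing union of $V_1$ and $V_2$, in which $S_j^+$ is identified with $S_{j+1}^-$ through $f_j$. It is projective, and $\sI|_V=\sI/\sI^2$ is ample.
\end{lemma}

\begin{proof}
The three subschemes
$$\{t=0\}\subset W_j,\qquad \{v=0\}\subset U_j,\qquad \{u=0\}\subset U_{j-1}$$
are the charts (i), (ii), (iii) of Section~\ref{ss:conic}, the last one after transport by $f_{j-1}$. The maps $\phi_j$ and $\psi_{j-1}$ glue them as in $V_j$. This gives closed immersions $V_j\to V$ which cover $V$. Their images meet transversally, along the zero sections of $U_1$ and $U_2$. The first assertion follows. As a union of two proper closed subschemes, $V$ is proper over $k$.

On $\fW_j$, the coordinate $t$ is a generator of $\sI\otimes M^{-1}$. We regard its restriction as a rational section of $\sI|_{V_j}\otimes M^{-1}$ on $V_j$. Near $S_j^+$ we have $t=(uv)\,u^{e-1}$, where $uv$ is a local generator of $\sI$ and $u$ is a local equation of $S_j^+$ in $V_j$. Near $S_j^-$ we have in the same way $t=(uv)\,v^{e-1}$. So the divisor of this section is $(e-1)(S_j^++S_j^-)$, and
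$$\sI|_{V_j}\simeq\big(\sO(e-1)\otimes M\big)|_{V_j}=A_j^{e-1}|_{V_j}.$$
Thus $\sI|_V$ is ample on both components, hence on $V$.
\end{proof}

\subsection{The log canonical bundle}
Let $\omega_\fY$ be the top exterior power of the sheaf of continuous differentials of $\fY$ over $k$, and set
$$\sK=\omega_\fY\otimes\sI^{-1}.$$
On the charts, $\sK$ is the completion of the sheaf of $(n+2)$-forms with at most a simple pole along $\{t=0\}$, respectively $\{uv=0\}$.

\begin{lemma}\label{lem:order}
For an integer $m\ge 1$, the following are equivalent:
\begin{itemize}
\item[(1)] $\lambda^m=1$;
\item[(2)] $\sK^m$ is trivial on $\fY$;
\item[(3)] $\sK^m|_V$ is trivial on $V$.
\end{itemize}
\end{lemma}

\begin{proof}
Using local trivializations of the line bundles on $S$, define
\begin{align*}
\theta_j&=\omega\wedge\frac{dx}{x}\wedge\frac{dt}{t}=-\,\omega\wedge\frac{dy}{y}\wedge\frac{dt}{t} &&\text{on } W_j,\\
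\eta_j&=\omega\wedge\frac{du}{u}\wedge\frac{dv}{v} &&\text{on } U_j.
\end{align*}
The wedge product of $\omega$ with any $1$-form coming from $S$ is zero. Hence these forms do not depend on the trivializations, and the two expressions for $\theta_j$ agree because $xy=c_j$. The form $\eta_j$ generates $\sK$ on $\fU_j$. The form $\theta_j$ generates $\omega_{W_j}(\{t=0\})$ where $x\neq 0$ or $y\neq0$. The remaining locus has codimension $2$ in the smooth variety $W_j$, so $\theta_j$ generates $\sK$ on all of $\fW_j$.

Substituting the formulas of Section~\ref{ss:gluing}, we find
\begin{equation}\label{eq:transition}
\phi_j^*\eta_j=\theta_j,\qquad \psi_j^*\eta_j=\lambda(f_j)^{-1}\,\theta_{j+1},
\end{equation}
where $\lambda(f_1)=\lambda$ and $\lambda(f_2)=1$. If $\lambda^m=1$, the $m$-th powers of the four generators therefore glue to a generator of $\sK^m$. So (1) implies (2), and (2) clearly implies (3).

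Assume (3), and let $\tau$ be a generator of $\sK^m|_V$. By \eqref{eq:transition}, $\theta_j$ extends to a generator of $\sK|_{V_j}$. Since $V_j$ is a projective variety, $\tau|_{V_j}=b_j\theta_j^m$ with $b_j\in k^\times$. Along $S_2^+=S_1^-$ we have $\theta_2=\theta_1$, so $b_1=b_2$. Along $S_1^+=S_2^-$ we have $\theta_2=\lambda\theta_1$, so $b_1=\lambda^mb_2$. Hence $\lambda^m=1$.
\end{proof}

\section{Contraction to an isolated singularity}\label{sec:contraction}

The next statement is a form of the contraction criterion of Grauert and Artin. As our ambient space is only formal, we include a proof. It rests on two published results. The first is that, over a complete noetherian local ring, a formal scheme finite over the completion of a proper scheme $Z$ is the completion of a scheme finite over $Z$ (\cite[Section~5.4]{EGA3}). The second is that a complete normal local $k$-algebra with residue field $k$ and regular punctured spectrum is the completed local ring of a $k$-scheme of finite type at a closed point (\cite[Thm.~3.8]{Art69}).

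\begin{proposition}\label{prop:contraction}
Let $d\ge 2$, and let $\fY$ be a noetherian formal $k$-scheme which is locally the completion of a smooth $d$-dimensional variety along a reduced divisor. Let $V$ be its reduced subscheme, with ideal $\sI$. Assume that $V$ is connected and projective, and that $\sI|_V$ is ample.

Then there are an isolated singularity $(X,x)$ and a projective birational morphism $\pi:Y\to X$, with $Y$ smooth, such that $\pi$ is an isomorphism over $X\setminus\{x\}$ and the completion of $Y$ along $\pi^{-1}(x)$ is $k$-isomorphic to $\fY$.
\end{proposition}

\begin{proof}
Choose $m\ge 1$ such that $\sI^m|_V$ is very ample and $H^1(V,\sI^i|_V)=0$ for all $i\ge m$. Lifting one order at a time, we see that
$$H^0(\fY,\sI^m)\longrightarrow H^0(V,\sI^m|_V)$$
is surjective. As $\dim V=d-1$, there are $d$ sections $s_1,\ldots,s_d\in H^0(\fY,\sI^m)$ whose images have no common zero on $V$. They generate the ideal $\sI^m$.

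Let $A$ be the power series ring in $d$ variables over $k$, with maximal ideal $\fm_A$. Let $Z\subset\P^{d-1}_A$ be the blow-up of $\fm_A$, and $\widehat Z$ its $\fm_A$-adic completion. Viewed as functions, the $s_i$ make $\fY$ a formal scheme over $A$, with $\fm_A\sO_\fY=\sI^m$. Viewed as generators of this invertible ideal, they define a morphism $\fY\to\widehat Z$ over $A$. Modulo $\fm_A$, this is a morphism from a thickening of $V$ to $\P^{d-1}_k$ under which $\sO(1)$ pulls back to an ample line bundle. So it is finite modulo $\fm_A$, and, being adic, it is finite. Hence $\fY$ is the completion of a scheme $Y'$ finite over $Z$.

All closed points of $Y'$ lie on $V$, and their completed local rings are those of $\fY$. So $Y'$ is regular, connected and of dimension $d$. In particular it is integral and dominates $\Spec A$. The ring $R=H^0(Y',\sO_{Y'})$ is then a normal domain, finite over $A$. It is therefore complete and local, with residue field $k$. Outside the closed point of $\Spec A$, the scheme $Y'$ is finite over $\Spec A$. So $Y'\to\Spec R$ is an isomorphism over the punctured spectrum, which is thus regular. Consequently $R\simeq\widehat{\sO}_{X,x}$ for a closed point $x$ on a $k$-scheme $X$ of finite type. After shrinking $X$, we may assume that it is a normal variety, smooth outside $x$.

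It remains to descend $Y'$ to $X$. The ideal $\fa=\fm_AR$ is primary to the maximal ideal, so it is the extension of an ideal $\fa_0\subset\sO_X$ cosupported at $x$. Since $\fa\sO_{Y'}$ is invertible, $Y'$ maps birationally to the blow-up of $\fa$. This map is finite, because $Y'$ is finite over $Z$. So $Y'$ is the normalized blow-up of $\fa$. Let $\pi:Y\to X$ be the normalized blow-up of $\fa_0$. The morphism $\Spec R\to X$ is regular, so base change along it commutes with blowing up and with normalization. Thus $Y\times_X\Spec R=Y'$. It follows that the completion of $Y$ along $\pi^{-1}(x)$ is $\fY$, and that $Y$ is smooth.
\end{proof}

\section{Unboundedness of the index}\label{sec:index}

We can now state the precise form of Theorem~\ref{IntroGeneral}.

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of any characteristic. Let $S$ be a smooth projective variety of dimension $n\ge 1$ over $k$ with trivial canonical bundle, and let $f\in\Aut(S)$ have a multiplier of finite order $r$. Then there are an isolated singularity $(X,x)$ of dimension $n+2$ and a projective resolution $\pi:Y\to X$, with reduced exceptional divisor $V=\pi^{-1}(x)_{\rm red}$, such that
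\begin{itemize}
\item[(1)] $V$ is an snc Calabi--Yau variety of dimension $n+1$ and index $r$, with two components;
\item[(2)] $rK_X$ is Cartier and $K_Y+V=\pi^*K_X$;
\item[(3)] $(X,x)$ is strictly log canonical of index $r$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\fY\supset V$ be as in Section~\ref{sec:torus}. By Lemma~\ref{lem:ample}, we may apply Proposition~\ref{prop:contraction}, and we obtain $\pi:Y\to X$. Then $V$ is a simple normal crossing divisor in $Y$, and the completion of $\omega_Y(V)$ along $V$ is $\sK$. By adjunction $\omega_V\simeq\sK|_V$, which has order $r$ by Lemma~\ref{lem:order}. This proves (1).

Set $\sL=\omega_Y(V)^r$. By the theorem on formal functions, $H^0(\fY,\sK^r)$ is the completion of $(\pi_*\sL)_x$. The two modules have the same image in $H^0(V,\sL|_V)$, since the latter is killed by the maximal ideal of $x$. By Lemma~\ref{lem:order}, this image contains a generator of $\sL|_V$. So, after shrinking $X$, there is a section of $\sL$ with no zero on $V$. As $\pi$ is proper, it has no zero at all after shrinking $X$ once more. Thus $r(K_Y+V)$ is the divisor of a rational function $h$ on $Y$. Pushing forward, $rK_X$ is the divisor of $h$ on $X$. This proves (2).

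By (2) and Section~\ref{ss:sing}, $(X,x)$ is strictly log canonical, and its index divides $r$. Conversely, let $mK_X$ be Cartier at $x$. Then $m(K_Y+V)=\pi^*(mK_X)$ is principal near $V$. So $\omega_V^m$ is trivial, and $r$ divides $m$ by (1). This proves (3).
\end{proof}

The next theorem contains Theorems~\ref{IntroLocal} and~\ref{IntroGlobal}. By \eqref{eq:rn}, it contains Theorem~\ref{IntroGrowth} as well.

\begin{theorem}\label{thm:indices}
Let $k$ be an algebraically closed field of characteristic $p>0$. Assume that the positive integers $d$ and $r$ satisfy one of the following conditions:
\begin{itemize}
\item[(a)] $d=4$ and $r$ divides $p+1$;
\item[(b)] $d=4$, $p\ge 5$, and $r$ divides $p^\sigma+1$ for some $1\le\sigma\le 10$;
\item[(c)] $d\ge 4$ and $r$ divides $r_{d-2}(p)$.
\end{itemize}
Then over $k$ there are an isolated strictly log canonical singularity of dimension $d$ and index $r$, and an snc Calabi--Yau variety of dimension $d-1$ and index $r$.
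\end{theorem}

\begin{proof}
In the three cases we use Proposition~\ref{prop:surface}, Theorem~\ref{thm:jang} and Proposition~\ref{prop:abelian} respectively. Each provides a smooth projective variety of dimension $d-2$ with trivial canonical bundle, and an automorphism whose multiplier has finite order divisible by $r$. A suitable power of it has a multiplier of order exactly $r$, and we apply Theorem~\ref{thm:main} to this power.
\end{proof}

\begin{corollary}\label{cor:answer}
The answer to Problem~\ref{problem}~{\rm (L)} is negative in every dimension $\ge 4$, and the answer to Problem~\ref{problem}~{\rm (G)} is negative in every dimension $\ge 3$. Moreover, each positive integer is, in infinitely many characteristics, the index of an isolated strictly log canonical fourfold singularity and of an snc Calabi--Yau threefold.
\end{corollary}

\begin{proof}
For fixed $d\ge 4$, the number $r_{d-2}(p)$ tends to infinity with $p$ by \eqref{eq:rn}. So the first assertion follows from case (c). For the second, we apply case (a) to the primes $p\equiv -1$ modulo the given integer, of which there are infinitely many by Dirichlet's theorem.
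\end{proof}

Adding a boundary does not lower the index. So log canonical complements admit no bound independent of the characteristic either, already for germs of fourfolds:

\begin{corollary}\label{cor:complements}
In every characteristic $p>0$, there is an isolated log canonical fourfold singularity $(X,x)$ with the following property. If $\Delta$ is an effective $\Q$-divisor such that $(X,\Delta)$ is log canonical and $m(K_X+\Delta)$ is Cartier, then $p+1$ divides $m$.
\end{corollary}

\begin{proof}
Take $(X,x)$ strictly log canonical of index $p+1$. Since $K_X$ and $K_X+\Delta$ are $\Q$-Cartier, so is $\Delta$. If $x$ were in the support of $\Delta$, a divisor with center $x$ and log discrepancy $0$ for $X$ would have negative log discrepancy for $(X,\Delta)$. So $\Delta=0$ near $x$, and $mK_X$ is Cartier at $x$.
\end{proof}

\begin{remarks}
1) Fujino \cite{Fuj01} bounds indices of singularities by bounding pluricanonical representations in lower dimension. Theorem~\ref{thm:main} gives an implication in the other direction, over any algebraically closed field. A bound for the indices of isolated strictly log canonical singularities of dimension $n+2$ is also a bound for the finite orders of multipliers in dimension $n$.

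\medskip

2) In characteristic $0$, a multiplier is a root of unity whose order $r$ satisfies $\varphi(r)\le b_n(S)$ (see \cite[\S 14]{Ue75}). So there the construction produces only bounded indices from surfaces. In any characteristic, a multiplier on a curve of genus one has order at most $6$. The construction therefore gives no information on Problem~\ref{problem}~(L) for threefolds.
\end{remarks}

\end{document}
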